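# Sharp Error Law for Controlling Quantum States in Complex Systems at Finite Target Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal control of a large random matrix system by one external field. Takami and Fujisaki found a field that carries one random state to another when both the size $N$ and the target time $T$ go to infinity. We prove that the error can be made arbitrarily small at every fixed $T>0$, and we determine the cost. Let $\tau$ be $T$ in units of the Heisenberg time, and let $F$ be the fluence. In the limit $N\to\infty$, the least error over all fields is $F^{-\tau/(1-\tau)+o(1)}$ for $\tau<1$, and falls faster than every power of $F$ for $\tau\ge1$. The maximum of the optimal control functional with a small penalty factor $\alpha$ is therefore $1-\alpha^{\min(\tau,1)+o(1)}$.

## I. INTRODUCTION

Shaped laser pulses are a standard means of steering atoms and molecules [1]. Optimal control theory (OCT) designs them by maximizing the overlap with a target state, less a penalty on the fluence [2]. For highly excited or chaotic systems the natural model is a random matrix Hamiltonian, with random vectors as initial and target states [3].

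Takami and Fujisaki [4] treated this model analytically. From a Rabi-like description they derived a generalized $\pi$-pulse, and they argued within the rotating-wave approximation that it gives perfect control as $T,N\to\infty$. Their later work [5] considers other systems and states, again for weak fields and long times. This approach does not decide what the best field can do at a fixed $T$.

Lloyd and Montangero [6] viewed the pulse as a communication channel. They bounded the error from below in terms of a prescribed bandwidth and signal-to-noise ratio, and Müller et al. [7] extended the bounds to other kinds of noise. These are necessary conditions only. Beringer et al. [8] argued, with numerical support, that a family of weak perturbations of a chaotic system contains rare members that perform any given transfer. Chambrion and Mendico [9] estimated control times for random systems with unbounded controls. To our knowledge, the optimal error of the model of Ref. [4] at finite $T$ has not been determined.

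Here we find its exponent, with matching upper and lower bounds. The error law changes exactly at the Heisenberg time, and control remains possible at any fraction of that time. No rotating-wave approximation is made, and the optimum is taken over all square-integrable fields.

Section II gives the model and the results. Section III bounds what any field can do, and Sec. IV shows that suitable random fields attain the exponent. Section V is a summary. The random matrix estimates are proved in the Appendix.

## II. OPTIMAL CONTROL IN RANDOM MATRIX SYSTEMS

### A. Model

The Hamiltonian is $H_0+\varepsilon(t)V$ with a real field $\varepsilon$. The $N\times N$ matrices $H_0$ and $V$ are independent, and both belong to the Gaussian orthogonal ensemble (GOE) or both to the unitary one (GUE). We set $\hbar=1$. The off-diagonal elements of $V$ have unit variance. The semicircle of $H_0$ has width $N$, so the level spacing averaged over the whole spectrum is $\Delta E=1$. The Heisenberg time is $\tau_0=2\pi/\Delta E$, and we put $\tau=T/\tau_0$.

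The initial and target states $\Phi_0,\Phi_T$ are independent and uniform on the unit sphere of $\mathbb C^N$. The final overlap and the OCT functional are

$$J_0=|\langle\Phi_T|\psi(T)\rangle|^2,\qquad J=J_0-\alpha\int_0^T\varepsilon^2dt .$$

Let $J_0^*(F)$ be the supremum of $J_0$ over all fields of fluence $\int\varepsilon^2dt\le F$. The mean optimal error is $\mathcal E_N(F)=1-\mathbb E J_0^*(F)$.

### B. Results

**Theorem 1.** *Fix $\tau>0$.*

*(a) Let $\tau<1$. There is $c>0$ such that, for every $\epsilon>0$ and all sufficiently large $F$,*

$$cF^{-\tau/(1-\tau)}\le\liminf_{N\to\infty}\mathcal E_N(F)\le\limsup_{N\to\infty}\mathcal E_N(F)\le F^{-\tau/(1-\tau)+\epsilon}.$$

*(b) If $\tau=1$, then $\limsup_N\mathcal E_N(F)$ decays faster than every power of $F$. If $\tau>1$, it is at most $\exp(-cF^{1/4})$ for large $F$.*

In particular, at every fixed $T>0$ the error tends to zero as $N\to\infty$ if the allowed fluence diverges, however slowly.

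**Corollary.** *As $N\to\infty$ and then $\alpha\to0$,*

$$1-\mathbb E\sup_\varepsilon J=\alpha^{\min(\tau,1)+o(1)}.$$

The pulse of Ref. [4] has fluence $\pi^2/(2T)$. Extrapolated to finite $T$, it predicts $1-J\propto\alpha$. The Corollary shows that this exponent is correct precisely when $T\ge\tau_0$.

The lower bounds come from an inequality that holds for any system.

**Theorem 2.** *Let $H_0$ and $V$ be any sequences of Hermitian matrices such that the spectrum of $H_0$ has width at most $(1+o(1))N$ and $\|V\|\le(v+o(1))\sqrt N$. Fix $\Phi_0$, let $\Phi_T$ be uniform, and let $T=2\pi\tau$. Then $\bar J=\limsup_N\mathbb EJ_0^*(F)$ satisfies*

$$e^{-\gamma}\bar J\le1-\left(1+\frac{\pi v^2F}{\gamma}\right)^{-\tau}\quad\text{for all }\gamma>0.\tag{1}$$

### C. Notation

We replace $H_0,V,t,\varepsilon$ by $H_0/N,\ V/\sqrt N,\ Nt,\ \varepsilon/\sqrt N$. This preserves the dynamics and the fluence. From now on the semicircle density $\rho$ is supported on $[-\frac12,\frac12]$, and $T=2\pi\tau N$.

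We use an eigenbasis of $H_0$ (real for the GOE), with eigenvalues $E_j$. Put

$$V(t)=e^{iH_0t}Ve^{-iH_0t},\qquad A(\varepsilon)=\int\varepsilon(t)V(t)\,dt .$$

Thus $A(\varepsilon)_{jk}=V_{jk}\hat\varepsilon(E_j-E_k)$, where $\hat\varepsilon(\omega)=\int\varepsilon e^{i\omega t}dt$. Let $U_\varepsilon$ be the propagator of $\varepsilon(t)V(t)$. Then $J_0=|\langle\chi|U_\varepsilon|\phi\rangle|^2$, where $\phi=\Phi_0$ and $\chi=e^{iH_0T}\Phi_T$ is again uniform.

We write $\mathrm{tr}=N^{-1}\mathrm{Tr}$ and $\|X\|_p=(\mathrm{tr}|X|^p)^{1/p}$. The operator norm is $\|X\|$. The symbol $o(1)$ refers to $N\to\infty$ with all other parameters fixed.

## III. LIMIT ON THE FINAL OVERLAP

To prove Theorem 2, we build a noisy description of the optimal field. It carries little information about $\chi$, yet it allows $\chi$ to be estimated. Constants in this section are independent of $N$.

### A. A finite set of fields

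Let $\bar\varepsilon$ be the average of $\varepsilon$ over consecutive intervals of length $h\simeq N^{-3/5}$, and put $B(t)=\int_0^t(\varepsilon-\bar\varepsilon)$. Integrating $\frac{d}{dt}(U_{\bar\varepsilon}^\dagger U_\varepsilon)=-i\dot B\,U_{\bar\varepsilon}^\dagger V(t)U_\varepsilon$ by parts gives

$$\|U_\varepsilon-U_{\bar\varepsilon}\|\le C\int|B|(1+|\varepsilon|+|\bar\varepsilon|)dt\le Ch(\sqrt{FT}+F)=o(1).$$

Rounding the values toward zero, to multiples of $N^{-2}$, costs another $o(1)$. Neither operation increases the fluence. So we may let $\varepsilon=\varepsilon(\chi)$ be the best field in a finite set.

Divide $[0,T]$ into blocks of length $\ell\simeq N^{1/20}$. The field in one block is then specified by $O(N^{13/20}\log N)$ bits.

### B. A noisy description

Fix $\eta>0$ and put $\Delta=\pi/(1+\eta)$. All frequencies of $V(t)$ are at most $1+o(1)$. Oversampling therefore gives $V(t)=\sum_mV(m\Delta)\varphi(t-m\Delta)$ for a fixed real Schwartz function $\varphi$.

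On the $i$th block, let $\mathcal W_i$ be the span of those translates of $\varphi$ centered within distance $\eta\ell$ of the block. Its dimension is at most $(1+\eta)(1+2\eta)\ell/\pi+1$. The omitted terms of the series are smaller than any power of $\ell$.

Let $u_i$ be the propagator of the block, $f_i$ its fluence, and $x_i$ the orthogonal projection of its field on $\mathcal W_i$. Then

$$u_i=1-iA(x_i)+R_i,\qquad \|R_i\|\le C\ell f_i+N^{-1}\sqrt{f_i},$$

and hence $\sum_i\|R_i\|\le C\ell$.

The description has two parts, generated independently for each block.

1. It contains $y_i=x_i+\sigma z_i$, where $z_i$ is standard Gaussian in $\mathcal W_i$ and $\sigma^2=\gamma/(Tv^2)$.
2. With probability $p_i=\min(1,\ell^2\|R_i\|)$, it contains the label and the complete field of the block. Let $b_i$ be the indicator of this event.

The second part has expected length $O(\ell^3N^{13/20}\log N)=o(N)$. The first is a Gaussian channel of dimension at most $2\tau N(1+O(\eta))$ and total power at most $F$. By the capacity formula [10], the mutual information between $\chi$ and the description obeys

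$$\mathrm{MI}\le(1+O(\eta))\,\tau N\log(1+\pi v^2F/\gamma)+o(N).\tag{2}$$

### C. Estimating the target

The description determines the matrices $\tilde u_i=1-iA(y_i)+b_iR_i/p_i$, where the last term is zero if $b_i=0$. This unbiased sampling of the remainders is Maurey's method, which is also used in randomized simulation [11].

Given $\chi$, the $\tilde u_i$ are independent and $\mathbb E\tilde u_i=u_i$. For an orthonormal basis $e_m$ of $\mathcal W_i$, Bessel's inequality gives $\sum_mA(e_m)^2\le\ell\|V\|^2$. Hence

$$\mathbb E\tilde u_i^\dagger\tilde u_i\le1+\sigma^2\ell\|V\|^2+\|R_i\|/\ell^2 .$$

Let $\tilde\psi$ be the ordered product of the $\tilde u_i$ applied to $\phi$. Given $\chi$, it has mean $U_\varepsilon\phi$, and $\mathbb E|\tilde\psi|^2\le e^{\gamma+o(1)}$. By the Cauchy–Schwarz inequality, its normalization $\hat\psi$ satisfies

$$J':=\mathbb E|\langle\chi|\hat\psi\rangle|^2\ge e^{-\gamma}\,\mathbb EJ_0^*(F)-o(1).$$

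If $\chi$ and $\hat\psi$ were independent, $w=1-|\langle\chi|\hat\psi\rangle|^2$ would have density $(N-1)w^{N-2}$, and $w^{2-N}$ would have mean $N-1$. The variational formula for relative entropy and Jensen's inequality thus give

$$\mathrm{MI}\ge(N-2)\log\frac1{1-J'}-\log N .$$

Comparing with (2) and letting $\eta\to0$ proves Theorem 2. ∎

The Gaussian ensembles satisfy the hypotheses with $v=2$ and probability $1-o(1)$. For $\tau<1$, take $\gamma=cF^{-\tau/(1-\tau)}$ with $c$ small. Then $(1+4\pi F/\gamma)^{-\tau}\ge4\gamma$ for large $F$, and (1) gives $\bar J\le e^\gamma(1-4\gamma)\le1-\gamma$. This is the lower bound in Theorem 1(a).

## IV. RANDOM-FIELD APPROACH FOR CONTROLLED DYNAMICS

We now show that a large family of fields contains one that nearly reaches the target. The scheme is Shannon's random coding [10]. As in Frieze's work on random graphs [12], a weak second-moment bound is then upgraded by concentration of measure.

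### A. The random fields

Fix $\eta\in(0,\frac1{10})$, and put

$$\tau'=(1-6\eta)\tau,\qquad \kappa=\max(1/\tau'-1,0).$$

From here on, $c$ and $C$ depend only on $\tau$ and $\eta$, while $C_\delta$ may also depend on a small parameter $\delta>0$. Let $L$ be the least power of $2$ above $\delta^{-4\kappa-15}$, and set

$$s=C_0\log\frac1\delta,\qquad f=\frac{c_0}{\log^2L},\qquad K=\left\lceil\frac{C_1}{f}\,\delta^{-2\kappa}\log\frac1\delta\right\rceil.\tag{3}$$

The constants $C_0$ and $c_0$ are fixed in the Appendix, and $C_1$ in Sec. IV C. For small $\delta$ we have $\log^2(1/\delta)\le K\le\delta^{-2\kappa-1}$.

Divide $[0,T]$ into $K$ equal rounds. Each round begins with a *scrambling interval* of length $\eta T/K$, and the rest of it is a *signal interval*. Each interval consists of $L$ equal *steps*, and each step consists of equal *cells* of length $\ell\simeq\log N$. With $t$ measured from the start of a cell, the field there is

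$$\varepsilon(t)=\sigma\sqrt{2/\ell}\sum_{m\ge1}\sqrt{w(\omega_m)}\,z_m\sin\omega_mt,\qquad\omega_m=\pi m/\ell .$$

All the $z_m$ in all cells are independent standard Gaussians, and $w$ is a smooth even cutoff with values in $[0,1]$. The *strength* of an interval is $\sigma^2$ times its length.

- A scrambling interval has strength $s$. Its cutoff equals $1$ on $[0,2]$ and vanishes beyond $3$.
- A signal interval has strength $f$. Its cutoff equals $1$ on $[0,1-3\eta]$ and vanishes beyond $1-2\eta$.

We write $\mathbf P$ and $\mathbf E$ for probability and expectation over the field. The scrambling part $\xi$ will be common to the whole family. Signal parts are denoted by $a,b$, and the full propagators by $U_a,U_b$.

### B. Pairs of fields

Let $r_n$ be the $L^2$ norm of $b-a$ on the $n$th signal interval. Put $k=\lceil\eta K\rceil$, let $r$ be the $k$th largest of the $r_n$, and define the separation $x=kr^2$.

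A signal interval has $m_0=(1-o(1))(1-3\eta)(1-\eta)T/(\pi K)$ modes of full variance. Bounding their density by its maximum gives $\mathbf P(r_n\le\lambda)\le(C\lambda^2/f)^{m_0/2}$. At least $(1-\eta)K$ of the independent $r_n$ are at most $r$, so

$$\mathbf P(x\le x_0)\le2^K\left(\frac{Cx_0}{Kf}\right)^{\tau'N}.\tag{4}$$

Put $q=1-\delta^2$, and for unitary $X$ define

$$\Lambda(X)=-\mathrm{tr}\log|1-qX|=\mathrm{Re}\sum_{m\ge1}\frac{q^m}{m}\mathrm{tr}X^m .$$

It is $\delta^{-2}$-Lipschitz for $\|\cdot\|_2$. The following is proved in the Appendix.

**Proposition.** *For small $\delta$, with probability at least $1-\delta^2-o(1)$ over $H_0$ and $V$, there are a scrambling part $\xi$ and a set $\mathcal G$ of signal parts with these properties. We have $\mathbf P(\mathcal G)\ge4^{-K-1}$, and each field $\xi+a$ with $a\in\mathcal G$ has fluence at most $4Ks$. For all pairs in $\mathcal G\times\mathcal G$ outside a set of probability $e^{-N^{5/4}}$,*

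$$\Lambda(U_a^\dagger U_b)\le\begin{cases}C+\frac12\log_+(1/x)&\text{if }x\ge\delta^2,\\ C\delta^4&\text{if }x\ge x_1:=C\log(1/\delta).\end{cases}\tag{5}$$

*The constants in (5) do not depend on $C_1$.*

### C. Second moment

Fix $H_0$, $V$, $\xi$ and $\mathcal G$ as in the Proposition. Take $\phi,\chi$ to be independent standard complex Gaussian vectors, whose directions are the two random states.

Consider also the law under which $\chi=\sqrt q\,U_a\phi+\delta\phi'$, with $\phi'$ a third such vector. Its density relative to the original law is

$$\mathcal L_a=\delta^{-2N}\exp\left(|\chi|^2-\delta^{-2}|\chi-\sqrt q\,U_a\phi|^2\right).$$

Gaussian integration, after diagonalizing $U_a^\dagger U_b$, gives

$$\mathbb E\,\mathcal L_a\mathcal L_b=|\det(1-qU_a^\dagger U_b)|^{-2}=e^{2N\Lambda(U_a^\dagger U_b)}.$$

Integration over $\chi$ alone gives $\mathbb E_\chi\mathcal L_a^2\le\delta^{-2N}e^{|\phi|^2}$.

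Let $\mathcal L$ be the average of $\mathcal L_a$ over $a$ conditioned on $\mathcal G$, multiplied by the indicator of $|\phi|^2\le2N$. Then

$$\mathbb E\mathcal L^2\le\mathbf E\left[\min\{e^{2N}\delta^{-2N},\,e^{2N\Lambda(U_a^\dagger U_b)}\}\ \middle|\ a,b\in\mathcal G\right].$$

We divide the pairs into three classes.

- The exceptional pairs contribute $o(1)$.
- Pairs with $x\ge x_1$ contribute at most $e^{C\delta^4N}$.
- The others are split into the range $x\le\delta^2$ and finitely many dyadic ranges up to $x_1$.

By (4) and (5), a range with upper end $x_0\in[\delta^2,x_1]$ contributes at most

$$C_\delta\left[C\left(\frac{x_0}{Kf}\right)^{\tau'}\max(1,1/x_0)\right]^N .$$

Since $\kappa\tau'=\max(1-\tau',0)$, the choice (3) makes the bracket at most $\frac12$ when $C_1$ is large. Hence $\mathbb E\mathcal L^2\le2e^{C\delta^4N}$.

### D. Perfect control

Put $F=4Ks$, and let $\mathcal A$ be the event $J_0^*(F)\ge1-2\delta^2$. Under the law $\mathcal L_a$, the field $\xi+a$ has overlap $q+o(1)$ with probability $1-o(1)$, uniformly in $a$. Thus $\mathbb E[\mathcal L1_{\mathcal A}]\to1$, and the Cauchy–Schwarz inequality gives

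$$\mathbb P(\mathcal A)\ge\tfrac13e^{-C\delta^4N}.$$

The function $J_0^*$ is 2-Lipschitz in each of the two unit vectors. It therefore deviates from its mean by $t$ with probability at most $Ce^{-cNt^2}$ [13]. The two bounds force that mean to be at least $1-C\delta^2-o(1)$. Averaging over $H_0$ and $V$, we obtain

$$\limsup_N\mathcal E_N(F)\le C\delta^2\quad\text{whenever}\quad F\ge C\delta^{-2\kappa}\log^4(1/\delta).$$

For $\tau\le1$ we have $1/\kappa=\tau'/(1-\tau')$, and $\eta$ is arbitrarily small. For $\tau>1$ we choose $\eta$ so that $\kappa=0$. This completes Theorem 1. ∎

The upper bound in the Corollary follows from $1-\mathbb E\sup J\le\mathcal E_N(F)+\alpha F$. Take $F=\alpha^{\tau-1}$ if $\tau<1$, and $F=\alpha^{-\epsilon}$ with arbitrarily small $\epsilon$ otherwise.

For the lower bound, note that $1-\sup J\ge\min\{\alpha F,1-J_0^*(F)\}$ for every $F$. By the concentration just used, the bound of Theorem 2 holds for $J_0^*$ itself, up to $o(1)$, with probability $1-o(1)$. For $\tau<1$, take $F=\alpha^{\tau-1}$ again. For $\tau\ge1$, take $F=1/(8\pi e\tau)$, for which (1) with $\gamma=1$ gives $\bar J\le\frac12$. ∎

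## V. SUMMARY AND DISCUSSION

We have shown that large random matrix systems can be controlled to any accuracy at any fixed target time, and we have found the exponent of the optimal OCT functional for every $T$.

The exponent has a simple interpretation. The system responds to about $2\tau N$ real components of the field. At accuracy $\delta$ they distinguish $(\sqrt F/\delta)^{2\tau N}$ pulses, while there are $\delta^{-2N}$ targets. Equating the two counts gives $\delta^2=F^{-\tau/(1-\tau)}$. This sharpens the channel picture of Ref. [6]: the bandwidth and the tolerable noise are fixed by the dynamics, and random matrices attain the resulting exponent.

Unlike the pulse of Ref. [4], our fields are not given by a formula, and the proof supplies no efficient way to find them. We have also not decided whether, for $T>\tau_0$, the limiting error is exactly zero at some finite fluence.

## APPENDIX: PROOF OF THE PROPOSITION

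### 1. Preliminary

Let $\mu_N$ be the eigenvalue distribution of $H_0$, and put $g_N(u)=\int e^{iuE}d\mu_N$. Put $M=NK/T$, so that every interval is shorter than $N/M$. Let $P$ be the Poisson kernel of width $M/N$, and let $\varrho=P*\mu_N$. We condition on an $H_0$ with

$$\|H_0\|\le1,\qquad\|\varrho-\rho\|_{L^2}+\|\varrho-\rho\|_{L^3}\le\epsilon_0,\tag{A1}$$

where $\epsilon_0$ is a small constant depending on $\eta$.

To see that (A1) is likely, we use Theorem 1.1 of Bourgade, Mody and Pain [14], in its form for Gaussian ensembles. At $E+iM/N$ with $|E|\le\frac12$, the Stieltjes transforms of $\mu_N$ and $\rho$ differ by a quantity whose $p$th absolute moment is at most $(Cp)^{p/2}M^{-p}$. Taking $p=cM^2$ gives (A1) on $[-\frac12,\frac12]$, except with probability $e^{-cM^2}+o(1)\le\delta^2+o(1)$.

By rigidity [14], fewer than $N^{1/4}$ eigenvalues lie outside this interval with probability $1-o(1)$. They contribute $o(1)$ to both norms. The contribution of the other eigenvalues is monotone on each side of the interval, bounded in probability at its ends, and of mass $o(1)$ outside it. So the exterior is negligible.

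Since $\hat P(u)=e^{-M|u|/N}$, Plancherel's theorem and (A1) give, for any $|p_j|\le1$,

$$\int_{|u|\le2T}\Big|\frac1N\sum_jp_je^{iuE_j}\Big|^2du\le C_\delta,\qquad\int_{|u|\le N/M}\big||g_N|^2-|\hat\rho|^2\big|\,du\le C\epsilon_0.\tag{A2}$$

We also use the noncommutative Khintchine inequality [15]: a centered Gaussian Hermitian matrix obeys $\mathbb E\,\mathrm{tr}A^{2p}\le(2p-1)!!\,\mathrm{tr}(\mathbb EA^2)^p$.

By Poisson summation, the covariance of the field within a cell is

$$\sigma^2[\mathsf k(t-t')-\mathsf k(t+t')],\qquad \mathsf k(u)=\sum_{m\in\mathbb Z}\check w(u+2m\ell),$$

where $\check w$ is the inverse Fourier transform of $w$. Its absolute integral over the cell is at most $C\sigma^2\ell$. It also follows that the field $\varepsilon_\beta$ on a scrambling step $\beta$ has a flat spectrum:

$$\mathbf E|\hat\varepsilon_\beta(\omega)|^2=(s/L)(1+O(1/\ell)),\qquad|\omega|\le2.\tag{A3}$$

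Put $c_{\beta\beta'}(u)=\int\varepsilon_\beta(t+u)\varepsilon_{\beta'}(t)dt$. Call a field *regular* if the following hold.

- The fluence on each interval is at most twice its strength.
- $|\hat\varepsilon_\beta(\omega)|\le\log N$ for all steps $\beta$ and all $|\omega|\le2$.
- $|c_{\beta\beta'}(u)-\mathbf Ec_{\beta\beta'}(u)|\le N^{-1/3}$ for all $\beta,\beta',u$.

A field is regular with probability $1-o(1)$. Indeed, $\hat\varepsilon_\beta(\omega)$ is Gaussian with bounded variance. Each $c_{\beta\beta'}(u)$, including the fluence $c_{\beta\beta}(0)$, is a quadratic form of norm $O(1/N)$ in $O(N)$ standard Gaussians. The Gaussian and Hanson–Wright tail bounds [16] suffice on a polynomially fine grid in $\omega$ and $u$, and the derivatives are polynomially bounded.

### 2. The propagator

Write $[\![X]\!]=(\mathbf E\|X\|_2^2)^{1/2}$ and $A_\beta=A(\varepsilon_\beta)$.

**Lemma 1.** *There are unitaries $Z_\beta$, depending on neither $V$ nor the field, with the following property. For a union $I$ of consecutive steps, let $u_I$ be the propagator, and let $\tilde u_I$ be the ordered product of the $Z_\beta e^{-iA_\beta}$. With probability $1-o(1)$ over $V$, every scrambling or signal interval satisfies*

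$$[\![u_I-\tilde u_I]\!]\le Cs^{3/2}L^{-1/2}.\tag{A4}$$

*Every signal interval also satisfies*

$$\sum_I[\![\tilde u_I-1]\!]^2+\sum_\beta[\![A_\beta]\!]^2\le Cf\log L,\tag{A5}$$

*where $I$ runs over its dyadic unions of steps and $\beta$ over its steps.*

*Proof.* We may assume $\|V\|\le3$. Consider one step with $n$ cells and strength $\theta=\sigma^2n\ell\le1$. Let $u_i,A_i$ refer to its cells and $u,A$ to the step. Odd terms of the Dyson series have zero mean, so

$$\mathbf Eu_i=1-\tfrac12\mathbf EA_i^2-i\Sigma_i+O(\ell^4\sigma^4),\qquad\Sigma_i=\frac1{2i}\iint_{t'<t}\mathbf E[\varepsilon(t)\varepsilon(t')]\,[V(t),V(t')].$$

Both second-order terms have norm at most $C\theta/n$. With $\Sigma=\sum\Sigma_i$, independence of the cells gives

$$\mathbf Eu=1-\tfrac12\mathbf EA^2-i\Sigma+O(\theta^2)+o(1).$$

Let $\bar\Sigma$ be the mean of $\Sigma$ over $V$, so that $\|\bar\Sigma\|\le C\theta$. The $\Sigma_i$ are time translates of one another, and the entries of $V(t)V(t')$ have variance $O(1/N)$. Therefore

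$$\mathbb E_V\|\Sigma-\bar\Sigma\|_2^2\le\frac{C}{n^2}\sum_{i,i'}|g_N((i-i')\ell)|^2\le\frac Cn\int_{|u|\le2T}(|g_N|^2+|g_N'|^2)\,du=o(1),$$

by (A2). Put $Z=e^{-i\bar\Sigma}$ and $\tilde u=Ze^{-iA}$.

With $Q_i=u_{i-1}\cdots u_1$, we have

$$u-1+iA=\sum_i(\mathbf Eu_i-1)Q_i+\sum_i(u_i-\mathbf Eu_i+iA_i)Q_i-i\sum_iA_i(Q_i-1).$$

The first sum has norm at most $C\theta$. The other two have orthogonal terms, and $[\![Q_i-1]\!]^2\le2\|\mathbf EQ_i-1\|\le C\theta$. Their sizes are thus $o(1)$ and at most $C\theta$.

Expanding $e^{-iA}$ and using the Khintchine inequality now gives

$$[\![\tilde u-u]\!]\le C\theta,\qquad\|\mathbf E(\tilde u-u)\|_2\le C\theta^2$$

for large $N$. Also $\|\mathbf E(u-1)^\dagger(u-1)\|\le C\theta$. The Cauchy–Schwarz inequality, applied to $u^\dagger\tilde u-1=(\tilde u-u)+(u^\dagger-1)(\tilde u-u)$, yields $\|\mathbf E u^\dagger\tilde u-1\|_2\le C\theta^{3/2}$.

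Over an interval, $u_I^\dagger\tilde u_I-1$ telescopes into $L$ terms. Each is $u^\dagger\tilde u-1$ for one step, multiplied on both sides by unitaries that depend only on earlier steps. Separating the means from the martingale part gives the bound $C(L\theta^{3/2}+\sqrt L\,\theta)$. As $\theta\le s/L$, this proves (A4).

Finally, $\mathbf Ee^{-iA}=\mathbf E\cos A$ gives $\|\mathbf E\tilde u-1\|\le C\theta$. So $[\![\tilde u_I-1]\!]^2$ is at most $C$ times the strength of $I$, and $[\![A_\beta]\!]^2\le C\theta$. Summing over the dyadic levels proves (A5). ∎

### 3. Products of free unitaries

Call a probability measure on the unit circle *$(\lambda,p)$-spread* if two independent samples satisfy $|\zeta-\zeta'|\ge\lambda$ with probability at least $p$. We extend $\Lambda$ to measures by $\Lambda(\nu)=-\int\log|1-q\zeta|\,d\nu$, and we write $\boxtimes$ for free multiplicative convolution.

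The next lemma is a free analogue of the Kolmogorov–Rogozin inequality. Related regularity results and variance computations appear in Ref. [17].

**Lemma 2.** *Suppose that at least $k$ of $\nu_1,\dots,\nu_K$ are $(\lambda,p)$-spread, with $k\ge k_0(p)$. Put $\nu=\nu_1\boxtimes\cdots\boxtimes\nu_K$ and*

$$\Psi=C(k\lambda^2)^{-1/2}e^{-ck\lambda^2},$$

*with constants depending only on $p$. Then the density of $\nu$ relative to the uniform measure is within $2\Psi$ of $1$, and $\Lambda(\nu)\le\min(\Psi,1+\log_+\Psi)$.*

*Proof.* For $|z|<1$, put $G(z)=\int(1-z\zeta)^{-1}d\nu$ and $h=1-1/G$. Define $h_n$ in the same way from $\nu_n$. We claim that $|G-1|\le\Psi$.

By continuity we may assume that all first moments are nonzero. The subordination theorem [18], iterated, gives analytic self-maps $\omega_n$ of the disc with

$$\omega_n(0)=0,\qquad h=h_n\circ\omega_n,\qquad\prod_n\omega_n=zh^{K-1}.$$

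Fix $z$ with $h(z)\ne0$. Put $y=-\log|h|$ and $y_n=-\log|h/\omega_n|\ge0$. Then $\sum y_n\le y$ and $|\omega_n|=e^{y_n-y}$.

For $\zeta\sim\nu_n$, let $R=(1-\omega_n\zeta)^{-1}$. Then $\mathbb ER=G$, $R=1+\omega_n\zeta R$, and $h/\omega_n=\mathbb E[\zeta R]/G$. Since $|\zeta R|=|R|$,

$$1-e^{-2y_n}=(1-|\omega_n|^2)\frac{\mathrm{Var}(\zeta R)}{|G|^2},\qquad\mathrm{Var}(\zeta R)=\tfrac12\mathbb E\,|\zeta-\zeta'|^2|R|^2|R'|^2 .$$

Let $\nu_n$ be spread. If $\mathrm{Var}(\zeta R)<p|G|^2/16$, Chebyshev's inequality gives $|R|\ge|G|/2$ with probability at least $1-p/4$. The second formula then gives $\mathrm{Var}(\zeta R)\ge p\lambda^2|G|^4/64$. In either case

$$2y_n\ge\frac p{64}(1-|\omega_n|^2)\min(1,\lambda^2|G|^2).$$

All but at most one index have $y_n\le y/2$. Summing over the spread measures,

$$y\ge c\,(k-1)(1-e^{-y})\min(1,\lambda^2|G|^2).$$

Note that $|G|\ge\frac12$. If $y\le1$ and $k\ge k_0$, we get $k\lambda^2|G|^2\le C$, so $k\lambda^2$ is bounded and $|G-1|\le3|G|\le\Psi$. If $y>1$, we get $y\ge ck\lambda^2$, and $|G-1|\le Ce^{-y}\le\Psi$. This proves the claim.

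The Poisson integral of $\nu$ is $2\,\mathrm{Re}\,G-1$, up to reflection, which gives the density bound. By the Schwarz lemma and the bound $\mathrm{Re}\,G(z)\le(1-z)^{-1}$ for $0<z<1$,

$$\Lambda(\nu)=\int_0^q\mathrm{Re}\frac{G(z)-1}{z}\,dz\le\int_0^1\min\Big(\Psi,\frac1{1-z}\Big)dz .$$

The last integral equals $\Psi$ for $\Psi\le1$ and $1+\log\Psi$ otherwise. ∎

### 4. Scrambling intervals

Fix two regular fields $\xi+a$ and $\xi+b$. Let $\tilde U_a,\tilde U_b$ be the products of Lemma 1 over $[0,T]$. On the $n$th signal interval put $Y_n=(\tilde u_n^a)^\dagger\tilde u_n^b$, and let $\nu_n$ be its eigenvalue distribution.

**Lemma 3.** *Except with probability $e^{-N^{4/3}}$ over $V$,*

$$\Lambda(\tilde U_a^\dagger\tilde U_b)\le\Lambda(\nu_1\boxtimes\cdots\boxtimes\nu_K)+CK\delta^{-2}e^{-cs}+o(1).\tag{A6}$$

*Proof.* We first compare expectations. Replace the $A_\beta$ of the scrambling steps by independent GUE matrices $B_\beta$ with entry variance $s/(LN)$. Leave the signal steps unchanged. With $\omega=E_j-E_k$, the original covariance is

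$$\mathbb E(A_\beta)_{jk}(A_{\beta'})_{lm}=\frac1N\left[\hat\varepsilon_\beta(\omega)\overline{\hat\varepsilon_{\beta'}(\omega)}\,\delta_{jm}\delta_{kl}+\hat\varepsilon_\beta(\omega)\hat\varepsilon_{\beta'}(\omega)\,\delta_{jl}\delta_{km}\right],$$

where the second term occurs only for the GOE.

Gaussian interpolation expresses the change in $\mathbb E\Lambda$ as the covariance difference contracted with second derivatives of $\Lambda$. By Duhamel's formula, these derivatives are combinations, of total weight at most $C_\delta$, of terms $N^{-1}Q_{kl}Q'_{mj}$ with $Q,Q'$ unitary. The GOE term thus contributes $O(N^{-1}\log^2N)$.

The first term changes only when $\beta$ or $\beta'$ is a scrambling step. By (A3) and regularity, the change in $\hat\varepsilon_\beta\overline{\hat\varepsilon_{\beta'}}$ has the form

$$O(1/\ell)+\int_{|u|\le T}c^\circ(u)e^{i\omega u}du,\qquad|c^\circ|\le N^{-1/3}.$$

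It is contracted with $N^{-2}Q_{kk}Q'_{jj}$. By (A2) and the Cauchy–Schwarz inequality, the result is $O(1/\ell+N^{-1/3})$. So the replacement changes $\mathbb E\Lambda$ by $o(1)$.

After the replacement, a scrambling propagator has the law of a fixed unitary times $\Gamma=\prod_\beta e^{-iB_\beta}$. The matrix $\Gamma$ is invariant in law under unitary conjugation. By asymptotic freeness [13], its eigenvalue distribution tends to an $L$-fold free convolution of $(c\sqrt{s/L},c)$-spread measures. By Lemma 2, the limiting density is within $Ce^{-cs}$ of $1$.

Keep the eigenvectors of $\Gamma$ and match its eigenvalues, in order, with those of an independent Haar unitary. This couples $\Gamma$ to a Haar unitary at mean $\|\cdot\|_2$ distance $Ce^{-cs}+o(1)$. Replacing all scrambling propagators by independent Haar unitaries $S_n$ therefore costs $CK\delta^{-2}e^{-cs}+o(1)$.

The matrix $\tilde U_a^\dagger\tilde U_b$ has now become $X_1$, where $X_{K+1}=1$ and

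$$X_n=S_n^\dagger\left[(\tilde u_n^a)^\dagger X_{n+1}\tilde u_n^a\right]Y_nS_n .$$

Given $V$, the bracket is conjugation invariant in law. Asymptotic freeness, which is uniform over deterministic unitaries, gives $\mathbb E_S\Lambda(X_1)=\Lambda(\boxtimes_n\nu_n)+o(1)$. Thus (A6) holds in expectation.

By regularity, each $A_\beta$ is a $\log N$-Lipschitz function of $V$ in the Hilbert–Schmidt norm. Both sides of (A6) are therefore $C_\delta N^{-1/2}\log N$-Lipschitz. For the right side, realize the $Y_n$ as free unitaries. The entries of $V$ have variance $O(1/N)$, so Gaussian concentration [13] finishes the proof. ∎

### 5. Signal intervals

Keep the same two fields, and let $d=b-a$ on the $n$th signal interval. Put $D=A(d)$, and put $D_I=A(d1_I)$ for dyadic unions $I$ of steps.

**Lemma 4.** *Except with probability $e^{-N^{4/3}}$ over $V$, we have, up to additive errors $o(1)$,*

$$\|D_I\|_2\le C\|d\|_{L^2(I)},\qquad\|D\|_2\ge cr_n,\qquad\|D\|_4\le Cr_n,\qquad\mathrm{tr}D=0.\tag{A7}$$

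*Proof.* These quantities are $C_\delta N^{-1/4}\log N$-Lipschitz in $V$. By Gaussian concentration it suffices to estimate their moments. The trace has mean zero.

The autocorrelation $c_d$ of $d$ is bounded by $r_n^2$ and supported in $|u|\le N/M$. By (A2),

$$\mathbb E\|D\|_2^2=\int c_d|g_N|^2du+o(1)=\int|\hat d|^2(\rho*\rho)\,d\omega+O(\epsilon_0r_n^2)+o(1).$$

This gives the upper bound, and the same argument applies to $D_I$.

The sine modes vanish at the cell boundaries, so $\|d'\|_{L^2}\le(1-2\eta)r_n$. Hence at least a fraction $\eta$ of $\int|\hat d|^2$ lies in $|\omega|\le1-\eta$. There $\rho*\rho$ is bounded below, which gives the lower bound for small $\epsilon_0$.

For the fourth moment, $\mathbb ED^2$ is diagonal with entries $\varsigma(E_j)+o(1)$, where $\varsigma=|\hat d|^2*\mu_N$. Any bounded function $\varphi$ with spectrum in an interval of length $2N/M$ satisfies $|\varphi|^2\le CP*|\varphi|^2$. To see this, reproduce $\varphi$ by convolution with a rescaled Schwartz function and apply the Cauchy–Schwarz inequality. Using this for $\hat d$ and for $\varsigma$, we get

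$$\int\varsigma^2d\mu_N\le C\int\varsigma^2\varrho\le C\big\||\hat d|^2*\varrho\big\|_{L^3}^2\|\varrho\|_{L^3}\le Cr_n^4 .$$

The Khintchine inequality completes the proof. ∎

Suppose that (A7) holds and that both fields satisfy

$$\sum_I\|\tilde u_I-1\|_2^2+\sum_\beta\|A_\beta\|_2^2\le Cf\log L.\tag{A8}$$

We show that $\nu_n$ is then spread. Put $\mathcal R_I=(\tilde u_I^a)^\dagger\tilde u_I^b-1+iD_I$. If $I$ has earlier half $1$ and later half $2$, then

$$\mathcal R_I=\mathcal R_1+(\tilde u_1^a)^\dagger\mathcal R_2\tilde u_1^b-i\left[(\tilde u_1^a)^\dagger D_2\tilde u_1^b-D_2\right].$$

The bracket has $\|\cdot\|_1$ norm at most $\|D_2\|_2(\|\tilde u_1^a-1\|_2+\|\tilde u_1^b-1\|_2)$. For one step, Duhamel's formula gives $\|\mathcal R_\beta\|_1\le\|D_\beta\|_2(\|A_\beta^a\|_2+\|A_\beta^b\|_2)$.

Now sum over the dyadic tree. Since $\sum_I\|D_I\|_2^2\le Cr_n^2\log L+o(1)$, the Cauchy–Schwarz inequality and (A8) give

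$$\|Y_n-1+iD\|_1\le Cr_n\sqrt f\log L+o(1)=C\sqrt{c_0}\,r_n+o(1).$$

Let $r_n\ge\delta/\sqrt K$, so that the $o(1)$ terms are negligible. By (A7) and the Paley–Zygmund inequality, two independent eigenvalues of $D$ differ by at least $cr_n$ with probability at least $c$. By Lidskii's inequality, the ordered eigenvalues of $(Y_n^\dagger-Y_n)/2i$ and of $D$ differ by at most $C\sqrt{c_0}\,r_n$ on average. Fix $c_0$ small. Markov's inequality then shows that

$$\nu_n\text{ is }(cr_n,c)\text{-spread}.\tag{A9}$$

### 6. Choice of the family

Call a regular field *good* if it satisfies (A8) on every signal interval and $\|u_I-\tilde u_I\|_2\le Cs^{3/2}L^{-1/2}$ on every interval. By Lemma 1 and Markov's inequality, with suitable constants, each interval meets its conditions with probability at least $\frac12$. The $2K$ intervals are independent, so a field is good with probability at least $4^{-K}-o(1)$. A good field has fluence at most $4Ks$, and by the choice of $L$ it satisfies

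$$\|U_a-\tilde U_a\|_2\le CKs^{3/2}L^{-1/2}\le\delta^6.$$

Call a triple $(\xi,a,b)$ *exceptional* if both fields are regular but (A6) or some instance of (A7) fails. By Lemmas 3 and 4 and Fubini's theorem, with probability $1-o(1)$ over $V$ the exceptional triples have probability at most $Ne^{-N^{4/3}}$. By Markov's inequality we can fix $\xi$ so that the good $a$ form a set $\mathcal G$ of probability at least $4^{-K-1}$, while the exceptional pairs have probability at most $e^{-N^{5/4}}$.

Take a nonexceptional pair in $\mathcal G\times\mathcal G$ with $x\ge\delta^2$. By (A9), at least $k$ of the $\nu_n$ are $(cr,c)$-spread. Fix $C_0$ so that the error $CK\delta^{-2}e^{-cs}$ in (A6) is at most $\delta^4$. Lemmas 2 and 3 and the Lipschitz bound for $\Lambda$ give, for large $N$,

$$\Lambda(U_a^\dagger U_b)\le\min(\Psi,1+\log_+\Psi)+4\delta^4,\qquad\Psi=Cx^{-1/2}e^{-cx}.$$

This implies (5), and the Proposition is proved. ∎

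## References

1. S. A. Rice and M. Zhao, *Optical Control of Molecular Dynamics* (Wiley, 2000).
2. A. P. Peirce, M. A. Dahleh, and H. Rabitz, Phys. Rev. A **37**, 4950 (1988); W. Zhu, J. Botina, and H. Rabitz, J. Chem. Phys. **108**, 1953 (1998).
3. F. Haake, *Quantum Signatures of Chaos* (Springer, 2001).
4. T. Takami and H. Fujisaki, arXiv:nlin/0701056; J. Phys. Soc. Jpn. **73**, 3215 (2004).
5. T. Takami and H. Fujisaki, arXiv:0707.2624 and arXiv:0806.4217.
6. S. Lloyd and S. Montangero, Phys. Rev. Lett. **113**, 010502 (2014).
7. M. M. Müller, S. Gherardini, T. Calarco, S. Montangero, and F. Caruso, arXiv:2006.16113.
8. L. Beringer, M. Steinhuber, K. Richter, and S. Tomsovic, arXiv:2512.13384.
9. T. Chambrion and C. Mendico, arXiv:2611.12502 and arXiv:2611.14091.
10. T. M. Cover and J. A. Thomas, *Elements of Information Theory* (Wiley, 2006).
11. G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle (1980–81); E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019).
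12. A. M. Frieze, Discrete Math. **81**, 171 (1990).
13. G. W. Anderson, A. Guionnet, and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge, 2010).
14. P. Bourgade, K. Mody, and M. Pain, arXiv:2103.06841.
15. A. Buchholz, Math. Ann. **319**, 1 (2001).
16. M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013).
17. M. Anshelevich, J.-C. Wang, and P. Zhong, arXiv:1312.2487; S. T. Belinschi, H. Bercovici, and C.-W. Ho, arXiv:2205.07114 and arXiv:2408.06573.
18. S. T. Belinschi and H. Bercovici, J. Anal. Math. **101**, 357 (2007).
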